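\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=\rm(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\vb}{vb_1}
\newcommand{\pH}{{}^{p}\mathcal H}

\title[Good complexifications in dimensions four and five]
{Good complexifications and nonnegative curvature in dimensions four and five\\ ~\\
Bonnes complexifications et courbure positive ou nulle en dimensions quatre et cinq}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Real affine varieties, good complexifications, real structures, nonnegative curvature, four-manifolds}

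\begin{document}

\begin{abstract}
We prove that a closed four-manifold with positive virtual first Betti number has a good complexification exactly when it carries a metric of nonnegative sectional curvature, and that this fails in every higher dimension.

\medskip
\noindent\textsc{R\'esum\'e.}
Nous montrons qu'une vari\'et\'e ferm\'ee de dimension quatre, de premier nombre de Betti virtuel non nul, admet une bonne complexification si et seulement si elle porte une m\'etrique \`a courbure sectionnelle positive ou nulle, et que cela est faux en toute dimension sup\'erieure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{good complexification} of a closed smooth manifold $M$ is a smooth real affine variety $U$ such that $U(\R)$ is diffeomorphic to $M$ and the inclusion $U(\R)\to U(\C)$ is a homotopy equivalence. Few manifolds have one. Kulkarni~\cite{Kul} showed that their Euler characteristic is nonnegative. Totaro~\cite{Tot} showed that their odd Betti numbers vanish if it is positive, and that their Pontrjagin numbers vanish if it is zero. He also constructed good complexifications of all closed manifolds then known to have nonnegative sectional curvature, and asked~\cite[p.~69]{Tot} whether a closed manifold has a good complexification if and only if it carries such a metric.

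For surfaces the answer is yes by Kulkarni's inequality, and Biswas and Mj~\cite{BM} obtained the same answer for three-manifolds. In dimension four, Biswas, Mj and Parameswaran~\cite[Theorem~1.4]{BMP} treated manifolds with infinite torsion-free abelian fundamental group, but only up to finite coverings.

Write $\vb(M)$ for the supremum of the first Betti numbers of the connected finite coverings of $M$. We determine in which dimensions Totaro's question has a positive answer for manifolds with $\vb(M)>0$.

\begin{theorem}\label{thm:main}
~
\begin{enumerate}[leftmargin=*]
\item\label{main1} Let $M$ be a closed connected smooth four-manifold with $\vb(M)>0$. Then $M$ has a good complexification if and only if it carries a metric of nonnegative sectional curvature. In that case it carries a metric locally isometric to $S^3\times\R$, $S^2\times\R^2$ or $\R^4$.
\item\label{main2} For every $n\ge5$ there is a closed $n$-manifold $M$ with $\vb(M)>0$ which has a good complexification, but is not homotopy equivalent to any closed manifold of nonnegative Ricci curvature.
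\end{enumerate}
\end{theorem}

Statement~\ref{main1} concerns the smooth manifold $M$ itself. In particular, no exotic smooth structure on $S^3\times S^1$, $S^2\times(S^1)^2$ or $(S^1)^4$ has a good complexification. Statement~\ref{main2} shows that passing to a finite covering does change the question: the five-dimensional example is a quotient of $S^3\times(S^1)^2$ by an explicit free action of $\Z/3$.

The proof of~\ref{main1} starts from the fact that the Albanese map of a good complexification restricts to a fibre bundle on the real locus. This is the subject of~\cite{BMP}. The argument given there uses the persistence of nonisolated critical points under perturbation, a step we were unable to verify, and we also need control of the complex fibres with coefficients modulo two. We therefore give an independent proof, by stationary phase.

The fibration reduces~\ref{main1} to a single manifold, the nongeometric $S^2$-orbifold bundle over the pillowcase found by Hillman~\cite{Hil}. To exclude it, we compose the real structure of a double covering with the deck involution. The resulting real form has no real points, and it would contain an algebraic cycle whose class is nonzero for topological reasons and zero for reasons of weight.

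Our methods need a nontrivial Albanese map, and they leave the following cases of Totaro's question unanswered.

\begin{question}
Does Theorem~\ref{thm:main}~\ref{main1} remain true when $\vb(M)=0$, leaving aside its last sentence?
\end{question}

\begin{question}
Is there, in any dimension, a simply connected closed manifold with a good complexification and no metric of nonnegative sectional curvature?
\end{question}

Section~\ref{sec:prelim} collects basic facts and proves the easy implication of~\ref{main1}. Section~\ref{sec:alb} studies the Albanese map in all dimensions. Sections~\ref{sec:four} and~\ref{sec:exc} complete the proof of~\ref{main1}, and Section~\ref{sec:five} proves~\ref{main2}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coverings and units}

We view a smooth real affine variety as a smooth complex affine variety $X$ with an anti-regular involution $\sigma$. Thus $(X,\sigma)$ is a good complexification of $M$ if $M=X^\sigma$ and $M\to X$ is a homotopy equivalence. We always take $M$ connected.

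\begin{lemma}\label{lem:cover}
Let $(X,\sigma)$ be a good complexification of $M$. Every connected finite covering $M'\to M$ extends to a real finite \'etale covering $(X',\sigma)\to(X,\sigma)$ by a good complexification of $M'$. The deck transformations commute with $\sigma$, and $\sigma\gamma$ has no fixed point if $\gamma$ is a nontrivial deck transformation.
\end{lemma}

\begin{proof}
The covering extends uniquely to a covering $X'\to X$, which is algebraic and affine by the Riemann existence theorem. The preimage of $M$ is $M'$, and $M'\to X'$ is a homotopy equivalence. As $\sigma$ is the identity on $M$, it has a unique lift which is the identity on $M'$. This lift is anti-regular, and by uniqueness it is an involution commuting with the deck transformations. A fixed point of $\sigma\gamma$ lies over $X^\sigma=M$. So it belongs to $M'$ and is fixed by $\gamma$. For $\gamma=1$ this identifies the real locus, and for $\gamma\ne1$ it is impossible.
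\end{proof}

\begin{lemma}\label{lem:units}
Let $(Y,\sigma)$ be a smooth connected quasi-projective variety with a real structure acting trivially on $H^1(Y;\Q)$. Then every smooth projective compactification $\overline Y$ has $b_1(\overline Y)=0$, and $\mathcal O(Y)^*/\C^*\to H^1(Y;\Z)$ is an isomorphism.
\end{lemma}

\begin{proof}
By birational invariance of $b_1$, we may assume that $\sigma$ extends to $\overline Y$. The group $H^1(\overline Y;\C)$ injects into $H^1(Y;\C)$, and $\sigma^*$ exchanges its summands $H^{1,0}$ and $H^{0,1}$. So it vanishes, and $\operatorname{Pic}(\overline Y)$ injects into $H^2(\overline Y;\Z)$. Both groups in the statement are then identified with the group of homologically trivial divisors supported on $\overline Y\smallsetminus Y$.
\end{proof}

Let $(X,\sigma)$ be a good complexification of $M$, and let $d=b_1(M)$. For a unit $g$ on $X$, the unit $g\cdot\overline{g\circ\sigma}$ has trivial class, because it is positive on $M$. It is therefore a positive constant, which we normalise to be $1$. Normalised units whose classes form a basis of $H^1(X;\Z)$ define the \emph{Albanese map}
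\[
a=(g_1,\dots,g_d)\colon X\longrightarrow T=(\C^*)^d .
\]
It is surjective on fundamental groups, and it is real for the structure $t\mapsto1/\bar t$ on $T$. So it sends $M$ to $T_0=(S^1)^d$. A real automorphism of $X$ permutes the normalised units, and hence induces an automorphism of $T$ which is affine on $T_0$.

If $M'\to M$ is a finite covering with $b_1(M')=d$, then the Albanese map of $X'$ is a lift of $a$ through an isogeny of tori. We will use this without further comment.

By a \emph{tube} we mean a subset
\[
A=\{t\in T:(\log|t_1|,\dots,\log|t_d|)\in B\},
\]
where $B\subset\R^d$ is an open ball. Its inclusion into $T$ is a homotopy equivalence. Every nonempty Zariski open subset of $T$ contains a tube, since a Laurent polynomial has no zero where one of its monomials dominates the sum of the others.

\subsection{Curvature in small dimensions}

\begin{lemma}\label{lem:split}
The universal covering of a closed manifold of nonnegative Ricci curvature is a product $N\times\R^d$, with $N$ closed and simply connected, and the deck group acts by products of isometries. If $\dim N\le3$, then $N$ is a point or is diffeomorphic to $S^2$ or $S^3$ in such a way that its isometries become orthogonal maps.
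\end{lemma}

\begin{proof}
The first assertion is the splitting theorem~\cite{CG}. In dimension two the second follows from uniformisation. In dimension three the normalised Ricci flow of $N$ preserves all isometries, and it converges to a round metric by~\cite{Ham1,Ham2}.
\end{proof}

\begin{proposition}\label{prop:easy}
A closed four-manifold $M$ of nonnegative sectional curvature with infinite fundamental group has a good complexification.
\end{proposition}

\begin{proof}
By Wilking~\cite[Corollary~6.3]{Wil}, the metric can be deformed, without changing the isometry type of the universal covering, so that a finite covering of $M$ is the product of $N$ and a flat torus. Here $j=\dim N\le3$. By Lemma~\ref{lem:split} we get $M=M'/\Gamma$, where $M'=S^j\times T_0$ and the finite group $\Gamma$ acts freely by products of orthogonal and affine maps. The sphere is omitted if $N$ is a point.

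Let $X'$ be the product of the quadric $\{\sum z_i^2=1\}\subset\C^{j+1}$ with $T$. The action of $\Gamma$ extends to $X'$ and is real. The map
\[
R\colon X'\to M',\qquad R(z,t)=\Bigl(\frac{\operatorname{Re}z}{|\operatorname{Re}z|},\frac{t_1}{|t_1|},\dots,\frac{t_d}{|t_d|}\Bigr),
\]
is a $\Gamma$-equivariant deformation retraction with $R\circ\sigma=R$. If $\gamma$ or $\sigma\gamma$ fixes a point $x$, then $\gamma$ fixes $R(x)$, so $\gamma=1$. Hence $X'/\Gamma$ is smooth with real locus $M$, and it is a good complexification.
\end{proof}

\section{The Albanese fibration}\label{sec:alb}

In this section $(X,\sigma)$ is a good complexification of a closed \emph{oriented} manifold $M$ of any dimension $n$, and $a\colon X\to T$ is its Albanese map.

\subsection{Sheaves on a torus}

We refer to~\cite{Dim} for constructible and perverse sheaves. We use Artin's theorem: for an affine morphism $f$, the functor $Rf_*$ is right exact and $Rf_!$ is left exact for the perverse $t$-structure. The next lemma belongs to the theory of the Mellin transform of Gabber and Loeser~\cite{GL}. We include a proof that works in any characteristic.

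\begin{lemma}\label{lem:mellin}
Let $P$ be a perverse sheaf on $T=(\C^*)^d$ with coefficients in an algebraically closed field $k$. If $H^0(T,P\otimes L)=0$ for all but finitely many rank one local systems $L$, then $P[-d]$ is a local system. If this holds for all $L$, then $P=0$.
\end{lemma}

\begin{proof}
By Verdier duality it is enough to prove the lemma with $H^0_c$ in place of $H^0$. We use induction on $d$, the case $d=0$ being clear.

Write $T=\C^*\times T'$, with projection $p\colon T\to T'$. For $\lambda\in k^*$, let $L_\lambda$ be the local system with monodromy $\lambda$ pulled back from the first factor. The monodromy of the nearby cycles of $P$ along $\{0,\infty\}\times T'$ has finitely many eigenvalues. So for all but finitely many $\lambda$ we have
\[
Rp_!(P\otimes L_\lambda)=Rp_*(P\otimes L_\lambda),
\]
and this complex is perverse by Artin's theorem. After excluding finitely many more values of $\lambda$, all its rank one twists have vanishing $H^0_c$. It is then zero by induction.

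Let $E$ be the restriction of $P$ to a line $\C^*\times\{t'\}$. By proper base change, $H^*_c(\C^*,E\otimes L_\lambda)=0$ for all but finitely many $\lambda$. For general $\lambda$, the groups $H^*_c(\C^*,\pH^i(E)\otimes L_\lambda)$ are concentrated in degree zero, by the argument just given with $T'$ a point. Hence they vanish, and every $\pH^i(E)$ has Euler characteristic zero. The Euler characteristic of a perverse sheaf on $\C^*$ is the total dimension of its vanishing cycles. So $E$ has locally constant cohomology sheaves.

Thus each cohomology sheaf of $P$ is locally constant along every line parallel to a coordinate axis. Choose sections of it over a small polydisc which form a basis at the centre. Moving one coordinate at a time, we see that they form a basis everywhere in the polydisc. So the cohomology sheaves are locally constant, and $\mathcal H=P[-d]$ is a local system.

If $\mathcal H\ne0$, it has a rank one subsystem $L^{-1}$. Then $H^d_c(T,\mathcal H\otimes L)\cong H^0(T_0,\mathcal H\otimes L)\ne0$, which proves the second assertion.
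\end{proof}

\begin{lemma}\label{lem:move}
For every tube $A$, the class $[M]\in H_n(X;\C)$ is represented by a cycle in $a^{-1}(A)$.
\end{lemma}

\begin{proof}
Let $K=Ra_*\C[n]$ and $P=\pH^0(K)$. By Artin's theorem $K$ lies in perverse degrees $\le0$, and
\[
H^0(T,P\otimes L)=H^0(T,K\otimes L)=H^n(X,a^*L)=H^n(M,a^*L).
\]
For nontrivial $L$ the last group vanishes by Poincar\'e duality. So $P$ is a shifted local system by Lemma~\ref{lem:mellin}. The composite $H^0(T,K)\to H^0(A,K)\to H^0(A,P)$ is therefore bijective. Hence $H^n(X;\C)\to H^n(a^{-1}(A);\C)$ is injective, and the dual map on homology is surjective.
\end{proof}

\subsection{Absence of real critical points}

\begin{proposition}\label{prop:submersion}
The map $a\colon M\to T_0$ is a smooth fibre bundle with connected fibres. In particular $b_1(M)\le n$.
\end{proposition}

\begin{proof}
It suffices to show that $a|_M$ is a submersion. It is then a bundle by Ehresmann's theorem, with connected fibres because it is surjective on fundamental groups.

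Locally on $M$, write $g_j=e^{i\theta_j}$. Suppose that $\varphi=\sum\lambda_j\theta_j$ has a critical point $p\in M$, for some nonzero $\lambda\in\R^d$. Choose a real embedding $X\subset\C^m$ and set $r(x)=\sum(x_l-p_l)^2$. Choose an algebraic $n$-form $\Omega$ on $X$ with $\Omega(p)\neq0$. Finally, choose $s(k)\in\Z^d$ such that $s(k)-k\lambda$ is bounded as $k\to\infty$. For $\varepsilon>0$ consider
\[
I_k=\int_M g^{s(k)}e^{-\varepsilon kr}\,\Omega,\qquad g^{s}=g_1^{s_1}\cdots g_d^{s_d}.
\]

The integrand is a holomorphic form of top degree on $X$, so it is closed. By Lemma~\ref{lem:move} we may replace $M$ by a fixed smooth cycle over a tube on which $\sum\lambda_j\log|t_j|\le-1$. Fix $\varepsilon$ so small that $\varepsilon|r|\le1/2$ on this cycle. Then
\begin{equation}\label{eq:decay}
|I_k|=O(e^{-k/2}).
\end{equation}

We now compute on $M$, where $|g^{s(k)}|=1$ and $r$ is the squared distance to $p$. The complement of a neighbourhood of $p$ contributes an exponentially small term. Take oriented coordinates $u$ centred at $p$ in which
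\[
r=|u|^2+O(|u|^3),\qquad \varphi=\varphi(p)+\sum\mu_lu_l^2+O(|u|^3),\qquad \Omega=f(u)\,du .
\]
Here $\mu_l\in\R$ and $f(0)\ne0$. Substitute $u=v/\sqrt k$. Since $s(k)-k\lambda$ is bounded, dominated convergence gives
\[
k^{n/2}g(p)^{-s(k)}I_k\longrightarrow f(0)\prod_{l=1}^n\int_\R e^{(i\mu_l-\varepsilon)v^2}\,dv\ne0 .
\]
This contradicts~\eqref{eq:decay}.
\end{proof}

\subsection{The fibres}

Write $F_t=a^{-1}(t)$, and $N_t=F_t\cap M$ for $t\in T_0$. By~\cite{Ver} there is a nonempty Zariski open set $T^\circ\subset T$ over which $a$ is smooth and is a topological fibre bundle. Any such set meets $T_0$.

\begin{proposition}\label{prop:fibres}
For every tube $A$, the inclusion $a^{-1}(A)\to X$ is an isomorphism on integral homology. The same holds for $N_t\to F_t$ when $t\in T^\circ\cap T_0$.
\end{proposition}

\begin{proof}
It is enough to treat cohomology with coefficients in an arbitrary algebraically closed field $k$. Let $K=Ra_*k$. A bounded complex on a torus with locally constant cohomology sheaves of finite rank becomes acyclic after twisting by all but finitely many rank one local systems $L$. Applying this to the bundle $M\to T_0$, we find that $H^*(T,K\otimes L)=H^*(M,a^*L)$ vanishes for all but finitely many $L$.

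Suppose that $\pH^j(K)$ is a shifted local system for all $j>i$. Then ${}^p\tau_{>i}K$ has the same vanishing property as $K$, and hence so does ${}^p\tau_{\le i}K$. By Artin's theorem,
\[
H^i(T,{}^p\tau_{\le i}K\otimes L)=H^0(T,\pH^i(K)\otimes L).
\]
So $\pH^i(K)$ is a shifted local system by Lemma~\ref{lem:mellin}. By descending induction, $K$ has locally constant cohomology sheaves. This proves the first assertion.

Let $\widetilde X$ and $\widetilde M$ be the pullbacks of $X$ and $M$ to the universal covering of $T$. For $t\in T^\circ$, the stalk $K_t$ computes $H^*(F_t)$, so $H^*(\widetilde X)\to H^*(F_t)$ is bijective. If also $t\in T_0$, the inclusions $N_t\to\widetilde M\to\widetilde X$ are homotopy equivalences. The second assertion follows.
\end{proof}

\begin{proposition}\label{prop:vb}
If $b_1(M)=\vb(M)$, then the fibre $N$ of $M\to T_0$ has $\vb(N)=0$.
\end{proposition}

\begin{proof}
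Let $H\subset\pi_1(N)$ be a characteristic subgroup of finite index. The group $\pi_1(M)/H$ is an extension of $\Z^d$ by a finite group, so it has a subgroup of finite index meeting that finite group trivially. The corresponding covering of $M$ satisfies the hypothesis, and its Albanese fibre has fundamental group $H$. It is therefore enough to show that $b_1(N)=0$.

Shrink $T^\circ$ so that the fibres over it have a simultaneous smooth compactification with relative normal crossing boundary. Take $t\in T^\circ\cap T_0$. By Proposition~\ref{prop:fibres}, $\sigma$ acts trivially on $H^1(F_t)$. By Lemma~\ref{lem:units}, the residues embed $H^1(F_t;\Z)$ in the free abelian group on the boundary components, which monodromy permutes. Since $\pi_1(T^\circ)\to\pi_1(T)$ is onto, the monodromy action of $\Z^d$ on $H^1(N;\Q)$ is finite. After a finite covering we may assume that it is trivial. There is then an exact sequence of rational cohomology groups
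\[
0\to H^1(T_0)\to H^1(M)\to H^1(N)\to H^2(T_0)\to H^2(M).
\]

The first map is bijective. The map $a$ is dominant, so a nonzero invariant $2$-form on $T$ pulls back to a nonzero logarithmic form on $X$. Such a form has nonzero cohomology class~\cite[3.2.13--14]{Del}. Hence the last map is injective, and $H^1(N)=0$.
\end{proof}

\section{Four-manifolds fibred over a flat orbifold}\label{sec:four}

We first describe the exceptional manifold. Let $T_0=(S^1)^2$, and let $\mathrm{pr}\colon T_0\to S^2$ be the quotient by $t\mapsto t^{-1}$. Let $V_0$ be the nontrivial $\mathrm{SO}(3)$-bundle on $S^2$. The unit sphere bundle $S(\mathrm{pr}^*V_0)$ carries the free involution
\begin{equation}\label{eq:exc}
\iota(t,v)=(t^{-1},-v).
\end{equation}
Call a good complexification of a four-manifold $M$ \emph{exceptional} if $M$ has a double covering $M'$ whose Albanese fibration is $S(\mathrm{pr}^*V_0)\to T_0$, with deck involution~\eqref{eq:exc}.

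The case $d=2$ of the next proof recovers the part of Hillman's classification~\cite{Hil} that we need.

\begin{proposition}\label{prop:four}
Let $M$ be a closed four-manifold with $\vb(M)>0$ and with a good complexification that is not exceptional. Then $M$ carries a metric locally isometric to $S^3\times\R$, $S^2\times\R^2$ or $\R^4$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cover} and Proposition~\ref{prop:submersion}, the number $d=\vb(M)$ is at most $4$. Choose an orientable Galois covering $M'\to M$ with finite group $\Gamma$ and $b_1(M')=d$. The bundle $M'\to T_0$ is equivariant for an affine action of $\Gamma$ on $T_0$, and we fix an invariant flat metric on $T_0$. The fibre $N$ is closed, connected and orientable, and $\vb(N)=0$ by Proposition~\ref{prop:vb}. This excludes $d=3$. If $d=4$, then $M=T_0/\Gamma$ is flat.

\smallskip
\emph{The case $d=1$.} A closed three-manifold with $\vb=0$ is a spherical space form, by geometrisation and Agol's theorem; see~\cite{Ago,AFW}. Let $N_0$ be the quotient of $N$ by the kernel of the action of $\Gamma$ on the circle $T_0$. If $\Gamma$ acts by rotations, then $M$ is the mapping torus of a diffeomorphism of $N_0$. Otherwise $M$ is obtained from $N_0\times[0,1]$ by dividing the ends by free involutions $\tau_0$ and $\tau_1$. Each $\tau_i$ preserves a metric of curvature one, since $N_0/\tau_i$ is again spherical.

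Diffeomorphic spherical space forms are isometric~\cite{dR}, and every diffeomorphism of a spherical three-manifold is isotopic to an isometry~\cite{McC}. Hence two metrics of curvature one on $N_0$ differ by a diffeomorphism isotopic to the identity. Without changing $M$, we may thus assume that the monodromy is an isometry in the first case, and that $\tau_0,\tau_1$ preserve the same round metric in the second. The product metric then descends to $M$.

\smallskip
\emph{The case $d=2$.} Here $N=S^2$. Choose a $\Gamma$-invariant metric on $M'$. On each fibre there is a unique conformal metric of curvature one whose first eigenfunctions have mean zero for the original area form, and it depends smoothly on the fibre. This is uniformisation, normalised by the conformal barycentre~\cite{DE}. It identifies $M'$ equivariantly with the unit sphere bundle of a Euclidean $\Gamma$-bundle $V$ of rank three over $T_0$. If $V$ has an invariant flat orthogonal connection, then $M$ is locally isometric to $S^2\times\R^2$.

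The stabiliser of $t\in T_0$ acts freely on the sphere of $V_t$. So it is trivial, or has order two and acts as $\pm1$. It therefore acts trivially on the fibre of the oriented bundle $V\otimes\det V$, which descends to an $\mathrm{SO}(3)$-bundle $V_0$ on the compact surface $B=T_0/\Gamma$. The line bundle $\det V$ is flat, so we are done if $V_0$ is isomorphic to a flat bundle.

If $B$ has boundary, then $V_0$ is trivial. If $B$ is closed, then $V_0$ is determined by $w_2(V_0)\in\Z/2$. For closed $B\ne S^2$ there are $u,v\in H^1(B;\Z/2)$ with $u^2+uv+v^2\ne0$. The sum of the real line bundles with classes $u$, $v$ and $u+v$ is then flat, with $w_2\neq0$. So only the case $B=S^2$ and $w_2(V_0)\ne0$ remains.

In that case the flat orbifold $B$ must have cone points. As the stabilisers have order at most two, $\Gamma$ acts faithfully on $T_0$ and there are exactly four cone points, all of order two. The orbifold fundamental group $\Z^2\rtimes\{\pm1\}$ is generated by its involutions, and the character $\det V$ is $-1$ on each of them. Thus it is the projection to $\{\pm1\}$. Dividing $M'$ and $T_0$ by the subgroup of translations in $\Gamma$, we obtain exactly~\eqref{eq:exc}. This case was excluded.
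\end{proof}

\section{The exceptional bundle does not occur}\label{sec:exc}

Let $M'=S(\mathrm{pr}^*V_0)$, let $\iota$ be as in~\eqref{eq:exc}, and let $M=M'/\iota$. Since $\mathrm{pr}$ has degree two, $\mathrm{pr}^*V_0$ is trivial and $M'\cong S^2\times T_0$. Let $h,f\in H^2(M';\Z)$ be the pullbacks of the orientation classes of $S^2$ and $T_0$. The class $2h$ is the Euler class of the vertical tangent bundle, whose orientation $\iota$ reverses. Thus
\[
\iota^*h=-h,\qquad \iota^*f=f .
\]
The following invariant counts pairs of intersection points of a cycle with its image under a free involution, as in Browder and Livesay~\cite{BL}.

\begin{lemma}\label{lem:w4}
Let $\ell$ be the complex line bundle on $M'$ with $c_1(\ell)=h$. The real vector bundle $(\ell\oplus\iota^*\ell)/\iota$ of rank four on $M$ has $w_4\ne0$.
\end{lemma}

\begin{proof}
Write $V_0=\R\oplus\xi$, where the plane bundle $\xi$ has Euler number one. The vector $(1,0)$ defines a section $\Sigma\subset M'$ which is disjoint from $\iota\Sigma$. Its normal bundle is $\mathrm{pr}^*\xi$, so its self-intersection is $\pm2$. With a suitable orientation, it is therefore Poincar\'e dual to $h\pm f$.

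Let $N$ be the fibre over a point $t\ne t^{-1}$. It is dual to $f$ and disjoint from $\iota N$. So $\ell$ has a section $s$ with zero set $\Sigma\cup N$, which is transverse to zero away from $\Sigma\cap N$. The section $(s,\iota^*s)$ vanishes exactly at the two points $\Sigma\cap\iota N$ and $N\cap\iota\Sigma$, and it does so transversally. These points form one orbit. The induced section on $M$ thus has a single, transverse zero.
\end{proof}

Suppose now that $M$ has an exceptional good complexification. Let $(X',\sigma)$ be the double covering given by Lemma~\ref{lem:cover}, with Albanese map $a\colon X'\to T=(\C^*)^2$. The involution $\iota$ extends to $X'$, and
\[
\rho=\sigma\circ\iota
\]
is a second real structure on $X'$. It has no fixed point by Lemma~\ref{lem:cover}, and it covers $t\mapsto\bar t$. In particular it preserves the preimage of every tube.

We use the following form of the Lefschetz theorem. On a smooth quasi-projective variety $Y$, a class spanning a mixed Hodge substructure $\Q(-1)\subset H^2(Y;\Q)$ is a rational combination of divisor classes. Indeed, such a class comes from a smooth compactification~\cite{Del}, and it lifts to a class of type $(1,1)$ there by semisimplicity.

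\begin{lemma}\label{lem:algebraic}
There is an algebraic line bundle $\mathcal L$ on $X'$ with $c_1(\mathcal L)=h$.
\end{lemma}

\begin{proof}
The line $\Q h$ is an eigenspace of $\iota^*$, so it is a mixed Hodge substructure of $H^2(X';\Q)$. For $t\in T^\circ\cap T_0$, it maps isomorphically to $H^2(F_t;\Q)$ by Proposition~\ref{prop:fibres}. The totally real sphere $N_t\subset F_t$ has self-intersection $-2$, so $H^2_c(F_t;\Q)\to H^2(F_t;\Q)$ is onto. The latter group is therefore pure of weight two. Thus $\Q h\cong\Q(-1)$, and a nonzero multiple of $h$ is algebraic.

Let $\overline X$ be a smooth projective compactification of $X'$ with normal crossing boundary $D$. The sequence
\[
H^2(\overline X;\Z)\to H^2(X';\Z)\to H^1(D_{\mathrm{reg}};\Z)
\]
is exact, and its last term is torsion-free. So $h$ lifts to an integral class on $\overline X$. The kernel of the first map is spanned by the components of $D$, so a nonzero multiple of the lift is algebraic. The lift therefore has type $(1,1)$ and is the class of a line bundle.
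\end{proof}

\begin{lemma}\label{lem:cycles}
Let $Z\subset X'$ be a smooth closed algebraic subset of pure codimension two with $\rho(Z)=Z$. Then the class of $Z/\rho$ in $H^4(X'/\rho;\F_2)$ is zero.
\end{lemma}

\begin{proof}
Shrink $T^\circ$ so that $Z^\circ=Z\cap a^{-1}(T^\circ)$ is finite and \'etale over $T^\circ$; it may be empty. The family $Y=X'\times_TZ^\circ\to Z^\circ$ has a tautological section. Let $\delta\in H^4(Y;\Q)$ be its class.

By Proposition~\ref{prop:fibres}, the classes $1$ and $h$ restrict to a basis of the cohomology of each fibre. Since $H^4(Z^\circ)=0$, the Leray--Hirsch theorem and Lemma~\ref{lem:algebraic} show that multiplication by $h$ is an isomorphism of mixed Hodge structures
\[
H^2(Z^\circ;\Q)(-1)\xrightarrow{\ \sim\ }H^4(Y;\Q).
\]
As $\delta$ is algebraic, it equals $\beta h$, where $\beta$ is zero or spans a copy of $\Q(-1)$. So $\beta$ is a combination of divisor classes. After removing the images of these divisors from $T^\circ$, we have $\delta=0$.

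Choose a tube $A\subset T^\circ$ and set $W=a^{-1}(A)$. By Proposition~\ref{prop:fibres}, $H^4(W;\Z)\cong\Z$, and $W/\rho\to X'/\rho$ is an isomorphism on cohomology modulo two. It is thus enough to prove the vanishing on $W/\rho$.

Let $Z_1$ be a connected component of $Z\cap W$. It is a finite covering of $A$. The finite covering $W\times_AZ_1\to W$ maps the tautological section bijectively onto $Z_1$. So the rational class of $Z_1$ is the pushforward of a restriction of $\delta$, and is zero. Since $H^4(W;\Z)$ is torsion-free,
\begin{equation}\label{eq:branch}
[Z_1]=0\quad\text{in }H^4(W;\Z).
\end{equation}

Next we claim that $\rho(Z_1)\ne Z_1$. Fix a compact torus $\{|t_1|=r_1,\ |t_2|=r_2\}\subset A$. In angular coordinates, conjugation acts on it by $\theta\mapsto-\theta$. Its preimage in $Z_1$ is a connected covering $\R^2/\Lambda$. If $\rho$ preserved $Z_1$, it would act on this covering by a map $\theta\mapsto c-\theta$. Such a map has a fixed point, whereas $\rho$ has none.

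Hence $\rho$ exchanges the components of $Z\cap W$ in pairs. The class of $(Z\cap W)/\rho$ is the sum of the transfers of the classes $[Z_1]$, with one component taken from each pair. It vanishes by~\eqref{eq:branch}.
\end{proof}

\begin{proposition}\label{prop:noexc}
No good complexification is exceptional.
\end{proposition}

\begin{proof}
Keep the notation above. The real bundle $\mathcal E=(\mathcal L\oplus\rho^*\mathcal L)/\rho$ on $X'/\rho$ restricts on $M=M'/\iota$ to the bundle of Lemma~\ref{lem:w4}. So $w_4(\mathcal E)\ne0$.

Choose a finite-dimensional space $G$ of sections generating $\mathcal L$. Then $G\oplus\overline{\rho^*G}$ generates the algebraic vector bundle $\mathcal L\oplus\overline{\rho^*\mathcal L}$, and the sections $(s,\overline{\rho^*s})$ are Zariski dense in it. By Bertini's theorem, one of them is transverse to zero. Its zero set $Z$ is $\rho$-invariant, and the class of $Z/\rho$ is $w_4(\mathcal E)$. This contradicts Lemma~\ref{lem:cycles}.
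\end{proof}

Propositions~\ref{prop:easy}, \ref{prop:four} and~\ref{prop:noexc} together prove Theorem~\ref{thm:main}~\ref{main1}.

\section{Counterexamples from dimension five on}\label{sec:five}

We now replace the half-turn of the torus by a rotation of order three. The vector bundle we use is the orthogonal complement of a polynomial unit vector, and it has no invariant flat connection. Bundles of this kind occur in solid state physics as fragile bands complementary to compact Wannier states; see~\cite{SB} and, for threefold rotations,~\cite{HBS}.

Let $\omega=e^{2\pi i/3}$. On $T_0=\{(x,y)\in\C^2:|x|=|y|=1\}$, set
\[
f_j=\tfrac13\bigl(x+\omega^jy+\omega^{2j}\bigr),\qquad j=0,1,2 .
\]
Parseval's identity gives $|f_0|^2+|f_1|^2+|f_2|^2=1$. Let $P$ be the real affine variety defined, in the real and imaginary parts of $x,y,w_0,w_1,w_2$, by
\begin{equation}\label{eq:P}
|x|^2=|y|^2=1,\qquad \sum_j|w_j|^2=1,\qquad f_0w_0+f_1w_1+\overline{f_2}\,w_2=0 .
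\end{equation}
Define
\[
c(x,y,w_0,w_1,w_2)=\bigl(\bar xy,\ \bar x,\ xw_0,\ \omega xw_1,\ \omega\bar xw_2\bigr).
\]
One has $f_j\circ c=\omega^{2j}\bar xf_j$, so $c$ preserves~\eqref{eq:P}. The first coordinates along an orbit are $x$, $\bar xy$ and $\bar y$. Their product is $1$, and $c^3=1$ follows.

On $T$, the map $(x,y)\mapsto(y/x,1/x)$ has exactly three fixed points, all in $T_0$. The last equation of~\eqref{eq:P} defines a complex plane over each of them, on which $c$ acts as follows:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c}
(x,y)&\text{plane}&\text{eigenvalues of }c\\ \hline
(1,1)&w_0=0&\omega,\ \omega\\
(\omega^2,\omega)&w_1=0&\omega^2,\ \omega^2\\
(\omega,\omega^2)&w_2=0&\omega,\ \omega^2
\end{array}
\end{equation}

\begin{lemma}\label{lem:five}
The quotient $M_5=P(\R)/\langle c\rangle$ is a closed five-manifold, and $P/\langle c\rangle$ is a good complexification of it.
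\end{lemma}

\begin{proof}
Since $(f_0,f_1,\overline{f_2})$ is a unit vector, the last equation of~\eqref{eq:P} defines an algebraic orthogonal direct summand of rank four in the trivial quadratic bundle of rank six over the real torus. The variety $P$ is its unit sphere bundle. So $P$ is smooth, $P(\R)\to T_0$ is an $S^3$-bundle, and $P(\C)\to T$ is a bundle of complex affine quadrics. The inclusion $P(\R)\to P(\C)$ is a homotopy equivalence on bases and on fibres, and hence is a homotopy equivalence.

By~\eqref{eq:table}, the eigenvalues of $c$ on the complexified fibres over the fixed points are $\omega^{\pm1}$. So $c$ acts freely on $P(\C)$. An orbit of three points that is stable under conjugation contains a real point. Therefore the quotient is smooth with real locus $M_5$, and the homotopy equivalence descends to it.
\end{proof}

\begin{proposition}\label{prop:five}
For $n\geq5$, no closed manifold homotopy equivalent to $M_5\times(S^1)^{n-5}$ has nonnegative Ricci curvature.
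\end{proposition}

\begin{proof}
We first recall the sign that distinguishes the oriented lens spaces with group $\Z/3$. Let a group $C$ of order three act freely on a manifold $Y$ homotopy equivalent to $S^3$, and fix a generator of $H^3(Y;\Z)$. It transgresses to $\pm u^2\in H^4(C;\Z)$, where $u$ is either generator of $H^2(C;\Z)$. Call this the \emph{sign} of the action. It is preserved by equivariant maps respecting the chosen generators. For the unit sphere of $\C^2$ with eigenvalues $\omega^j,\omega^k$, the transgression is the Euler class, so the sign is $jk$ modulo three.

The universal covering of $M_5$ is an $S^3$-bundle over $\R^2$, and we orient its fibres as spheres in complex planes. The deck group is the plane crystallographic group $\Z^2\rtimes\Z/3$. It is generated by rotations $\gamma_1,\gamma_2,\gamma_3$ of order three with $\gamma_1\gamma_2\gamma_3=1$, whose centres lie over the three points of~\eqref{eq:table}. The table shows that two of the groups $\langle\gamma_i\rangle$ act with sign $+$ and the third with sign $-$. The same holds on the universal covering of any closed manifold $M$ homotopy equivalent to $M_5\times(S^1)^{n-5}$.

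Suppose that $M$ has nonnegative Ricci curvature. In the splitting $N\times\R^d$ of Lemma~\ref{lem:split}, the closed manifold $N$ is homotopy equivalent to $S^3$. So $N=S^3$, and the deck group acts on it orthogonally. Each $\gamma_i$ fixes a point of $\R^d$, and hence acts freely on $S^3$. The projection to $S^3$ is an equivariant homotopy equivalence. Thus, on $S^3$, two of the $\gamma_i$ have the same sign and the third has the opposite sign.

View $S^3$ as the group of unit quaternions. An orthogonal map of order three has the form $q\mapsto\alpha q\beta^{-1}$ with $\alpha^3=\beta^3=1$. All unit quaternions of order three are conjugate, so the map has no fixed point only if $\alpha=1$ or $\beta=1$. On $\C\oplus\C j$, left multiplication by $\omega$ has eigenvalues $\omega,\omega$, and right multiplication has eigenvalues $\omega,\omega^2$. The sign therefore distinguishes left from right multiplications.

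Consequently two of the $\gamma_i$ are multiplications on the same side. Since $\gamma_1\gamma_2\gamma_3=1$, the third is a multiplication on that side too. All three signs then agree, which is a contradiction.
\end{proof}

The manifold $M_5\times(S^1)^{n-5}$ has virtual first Betti number $n-3>0$, and products of good complexifications are good. So Lemma~\ref{lem:five} and Proposition~\ref{prop:five} prove Theorem~\ref{thm:main}~\ref{main2}.

\end{document}
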